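\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage[a4paper, total={6in, 9in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\ci}{\chi'_{\rm irr}}

\begin{document}

\title{Decomposing graphs into nine locally irregular subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is \textit{locally irregular} if the two ends of each edge have different degrees. If the edges of a graph $G$ can be partitioned into locally irregular subgraphs, then the least number of parts is its \textit{irregular chromatic index} $\ci(G)$. Bensmail, Merker, and Thomassen proved that this number never exceeds $328$. Their bound was lowered to $220$ by Lu\v{z}ar, Przyby{\l}o, and Sot\'ak, and recently to $18$ by Lintzmayer, Mota, Sambinelli, and dos Santos. The optimal bound is conjectured to be $4$.

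We prove that $\ci(G)\leq 9$ whenever $\ci(G)$ is defined. To this end we show that every connected graph decomposes into four locally irregular subgraphs, a spanning tree, and a forest. We also show that every tree of even size decomposes into two locally irregular subgraphs, and that five suffice for every connected graph of even size which is a union of two forests.
\end{abstract}

\section{Introduction}

A graph is \textit{locally irregular} if none of its edges joins two vertices of equal degree. Interest in this notion comes from the 1-2-3 Conjecture of Karo\'nski, {\L}uczak, and Thomason~\cite{KLT04}, now a theorem of Keusch~\cite{Keu24}: a connected graph other than $K_2$ becomes locally irregular when suitable edges are doubled or tripled.

Baudon, Bensmail, Przyby{\l}o, and Wo\'zniak~\cite{BBPW15} proposed to partition the edges rather than to multiply them. An edge-colouring is \textit{locally irregular} if every colour class forms a locally irregular graph. A graph $G$ having such a colouring is \textit{decomposable}, and the minimum number of colours is then its \textit{irregular chromatic index} $\ci(G)$. Graphs in this paper are finite and simple unless they are called multigraphs, and the \textit{size} of a graph is its number of edges.

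The connected graphs that are not decomposable were determined in~\cite{BBPW15}. They all have odd size and maximum degree at most $3$. It was conjectured there that three colours suffice for all other connected graphs. Sedlar and \v{S}krekovski~\cite{SS21} found that four colours are needed for the \textit{bow-tie}, which consists of an edge with two triangles attached at each end. The conjecture now reads as follows.

\begin{conjecture}[\cite{BBPW15,SS24}]\label{conj}
Every connected decomposable graph $G$ other than the bow-tie satisfies $\ci(G)\leq 3$.
\end{conjecture}

Przyby{\l}o~\cite{Prz16} confirmed Conjecture~\ref{conj} for graphs of minimum degree at least $10^{10}$. Building on this, Bensmail, Merker, and Thomassen~\cite{BMT17} obtained the first bound valid for all decomposable graphs, namely $328$. Lu\v{z}ar, Przyby{\l}o, and Sot\'ak~\cite{LPS18} reduced it to $220$. The best general bound in the literature is due to Lintzmayer, Mota, Sambinelli, and dos Santos.

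\begin{theorem}[\cite{LMSS26}]\label{thm-18}
Every decomposable graph $G$ satisfies $\ci(G)\leq 18$.
\end{theorem}

Their proof spends three colours to reach a $6$-colourable graph, and fifteen more on that graph.

In this paper we halve the bound, proving that $\ci(G)\leq 9$ for every decomposable graph $G$ (Theorem~\ref{thm-main}). This does not settle Conjecture~\ref{conj}, according to which the best general bound is $4$.

There are three ingredients. In Section~\ref{sec-reduction} we show that four colours suffice to reduce any connected graph to a connected union of two forests. In Section~\ref{sec-forests} we prove that a forest whose components have even size needs only two colours. In Section~\ref{sec-two} we exchange edges between two forests until all their components have even size, which is possible once some vertex-disjoint paths of length $2$ are set aside. The ingredients are combined in Section~\ref{sec-main}, where these paths share a ninth colour with a star that corrects the parity of the number of edges.

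\section{Reduction to unions of two forests}\label{sec-reduction}

We shall divide the vertices into a set $I$ inducing a forest and a set $W$ in which every vertex has two neighbours in $I$. A vertex of $W$ can then raise its degree in one colour by using an edge to $I$. Keusch~\cite{Keu24} uses edges to an independent set in a similar role. Deciding which of the two edges to use amounts to orienting an auxiliary multigraph, a device that also appears in~\cite{LMSS26}. We need the following standard fact.

\begin{lemma}\label{lemma-orient}
Every loopless multigraph $M$ has an orientation in which each in-degree is odd or zero.
\end{lemma}

\begin{proof}
We may assume that $M$ is connected and has at least two vertices. If $|E(M)|\equiv |V(M)| \pmod 2$, let $M'=M$. Otherwise choose a vertex $z$ such that $M'=M-z$ is connected, and direct all edges at $z$ away from $z$. In both cases $|E(M)|\equiv |V(M')| \pmod 2$. Take a rooted spanning tree of $M'$ and direct the other edges of $M'$ arbitrarily. Working from the leaves towards the root, direct the edge between each vertex and its parent so that the vertex gets odd in-degree. The in-degrees of the vertices of $M'$ sum to $|E(M)|$, so the root has odd in-degree too.
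\end{proof}

The next lemma will be applied to the graph induced by $W$, with a \textit{mark} standing for an edge to $I$. As in the work of Addario-Berry, Aldred, Dalal, and Reed~\cite{AADR05}, the vertices are divided into three classes, and each class has its own colour in which its vertices are told apart.

\begin{lemma}\label{lemma-three}
In every graph $H$ we can delete the edges of a forest, colour the remaining edges with colours from $\mathbb{Z}_3$, and mark each vertex with at most one colour, so that the following holds. Let $D_c(v)$ be the number of edges of colour $c$ at $v$, increased by $1$ if $v$ is marked with $c$. Then
\begin{itemize}
\item[(i)] $D_c(u)\neq D_c(v)$ for every edge $uv$ of colour $c$, and
\item[(ii)] $D_c(v)$ is even whenever $v$ is marked with $c$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $H$ is connected. Order the vertices so that every vertex except the first one, which we call $\rho$, has an earlier neighbour. The \textit{back edges} of a vertex are its edges to earlier vertices. Indices of colours and classes are taken modulo $3$.

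\medskip
\noindent\textit{Step 1: the classes.}
We distribute the vertices, in order, among three classes $V_0,V_1,V_2$. Put $\rho$ in $V_0$. For $v\neq\rho$, let $n_j$ be the number of earlier neighbours of $v$ in $V_j$, and let $a(v)=\min\{n_0,n_1,n_2\}$. If $n_0=a(v)>0$, put $v$ in $V_0$. Otherwise $n_0,n_1,n_2$ are not all equal, since their sum is positive. Hence there is an $i$ with $a(v)=n_i<n_{i+1}$, and we put $v$ in $V_i$. Every $v\in V_i\setminus\{\rho\}$ has the following properties.
\begin{itemize}
\item[(P1)] It has exactly $a(v)$ earlier neighbours in $V_i$, and at least $a(v)$ earlier neighbours in each of $V_{i+1}\setminus\{\rho\}$ and $V_{i+2}\setminus\{\rho\}$.
\item[(P2)] It has more than $a(v)$ earlier neighbours in $V_{i+1}$, or else $i=0$ and $a(v)\geq 1$. In particular, it has a back edge to $V_{i+1}$.
\end{itemize}
The exclusion of $\rho$ in (P1) matters only if $i\neq 0$ and $v$ is adjacent to $\rho$. In that case $n_0>0$ and the first rule did not apply, so $n_0>a(v)$, as required.

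\medskip
\noindent\textit{Step 2: the targets.}
Give colour $i$ to the edges inside $V_i$, and colour $i+2$ to the edges between $V_i$ and $V_{i+1}$. If $\rho$ has neighbours in $V_1$, recolour with $0$ either all or all but one of the edges from $\rho$ to $V_1$, so that the number of edges of colour $0$ at $\rho$ becomes even.

For $v\in V_i$, let $b(v)$ be the present number of edges of colour $i$ at $v$. Set $t(\rho)=b(\rho)$. For the other vertices, in order, use (P1) to choose
$$t(v)\in\{b(v),b(v)+1,\ldots,b(v)+a(v)\}$$
different from $t(u)$ for every earlier neighbour $u$ of $v$ in the same class. Our aim is that every $v\in V_i\setminus\{\rho\}$ satisfies
\begin{equation}\label{eq-aim}
D_i(v)=t(v),\qquad D_{i+1}(v)\text{ is even},\qquad D_{i+2}(v)\text{ is odd}.
\end{equation}

\medskip
\noindent\textit{Step 3: reaching the targets.}
We treat the vertices other than $\rho$ in reverse order. When treating $v\in V_i$, we alter only back edges from $v$ to the other two classes, either by giving them colour $i$ or by deleting them. Thus $v$ still has exactly $b(v)$ edges of colour $i$ when its turn comes, and no edge at $v$ changes after its turn.

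First recolour $t(v)-b(v)$ back edges of $v$ with colour $i$. We take edges to $V_{i+1}\setminus\{\rho\}$ if $t(v)$ is even, and edges to $V_{i+2}\setminus\{\rho\}$ if $t(v)$ is odd. There are enough such edges by (P1), and now $D_i(v)=t(v)$.

Suppose that some back edge from $v$ to $V_{i+1}$ has not been recoloured. It has colour $i+2$, and we delete it if $D_{i+2}(v)$ is even. We mark $v$ with $i+1$ if $D_{i+1}(v)$ is odd. This gives~\eqref{eq-aim}.

Suppose instead that all back edges from $v$ to $V_{i+1}$ have been recoloured. By (P2), $t(v)$ is even, $i=0$, and $a(v)\geq 1$. If $D_2(v)$ is even, we restore colour $2$ on one of the recoloured edges and mark $v$ with $0$, which leaves $D_0(v)$ unchanged. By (P1), $v$ has a back edge to $V_2$. It has colour $1$, and we delete it if $D_1(v)$ is odd. Again we obtain~\eqref{eq-aim}.

Finally, mark $\rho$ with $1$ if $D_1(\rho)$ is odd. In Step 3 no edge at $\rho$ was recoloured, and the only edges deleted at $\rho$ lead to $V_2$. Hence $D_0(\rho)=t(\rho)$ and $D_2(\rho)\leq 1$. So $\rho$ also satisfies~\eqref{eq-aim}, except that it may have no edge of colour $2$ at all.

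\medskip
Each vertex has deleted at most one back edge, so the deleted edges form a forest. Each vertex has at most one mark, and (ii) holds by construction. To verify (i), consider an edge of colour $c$. By~\eqref{eq-aim}, $D_c$ is odd at an end in $V_{c+1}$ and even at an end in $V_{c+2}$. If neither end is in $V_c$, then the edge joins $V_{c+1}$ to $V_{c+2}$, so the parities differ. If exactly one end $v$ is in $V_c$, then the edge was recoloured at $v$ in Step 2 or Step 3. Its other end lies in $V_{c+1}$ if $t(v)$ is even and in $V_{c+2}$ if $t(v)$ is odd, so the parities differ again. If both ends are in $V_c$, then they have different targets.
\end{proof}

The unused edges between $I$ and $W$ form a bipartite graph. Following~\cite[Section~3]{BMT17}, we try to make the degrees even on one side and odd on the other. This may fail at one vertex, and in~\cite[Lemma~3.7]{BMT17} the failure is pushed along a path of decreasing degrees. A suitable extremal choice allows us to do this while deleting only one forest in total.

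\begin{lemma}\label{lemma-bip}
Every bipartite graph $K$ decomposes into a locally irregular subgraph and a forest.
\end{lemma}

\begin{proof}
We may assume that $K$ is connected, with partition classes $A$ and $B$. Given a spanning subgraph $H$, call a vertex \textit{wrong} if it lies in $A$ and has odd degree in $H$, or lies in $B$ and has even degree in $H$. Consider the pairs $(H,v)$ such that no vertex other than $v$ is wrong. Such pairs exist: root a spanning tree at $v$ and, working from the leaves, correct each other vertex by using the edge to its parent. Choose a pair maximising
$$2|E(H)|-3d_H(v)\,.$$
If $K-E(H)$ contained a cycle, then adding it to $H$ would preserve all parities and increase this quantity by at least $8-6$. Thus $K-E(H)$ is a forest.

Suppose that an edge of $H$ joins two vertices of equal degree. One of them is wrong, so $v$ is wrong and the edge is of the form $uv$. In $H-uv$ the only wrong vertex is $u$, and its degree is $d_H(v)-1$. Passing to $(H-uv,u)$ increases the quantity by $3-2$, a contradiction.
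\end{proof}

\begin{theorem}\label{thm-reduction}
Every connected graph $G$ decomposes into four locally irregular subgraphs, a spanning tree, and a forest.
\end{theorem}

\begin{proof}
Order the vertices so that each vertex except the first has an earlier neighbour. Following this order, put a vertex in $I$ if it has at most one earlier neighbour in $I$, and in $W$ otherwise. Then $G[I]$ is a forest. For every $v\in W$, fix two earlier neighbours $x_v,y_v\in I$.

Apply Lemma~\ref{lemma-three} to $G[W]$, and let $F$ be the deleted forest. For each colour $c$, let $M_c$ be the multigraph on $I$ having one edge $x_vy_v$ for every vertex $v$ marked with $c$. Orient $M_c$ as in Lemma~\ref{lemma-orient}. For every such $v$, give colour $c$ to the edge of $G$ joining $v$ to the head of $x_vy_v$. Now each $v\in W$ has exactly $D_c(v)$ edges of colour $c$. A newly coloured edge has even degree in its colour at the end in $W$, and odd degree at the end in $I$. Hence the three colour classes are locally irregular.

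Let $G'$ be the spanning subgraph of uncoloured edges. Every $v\in W$ retains one of $vx_v,vy_v$ in $G'$, and every vertex of $I$ retains all its edges to earlier vertices. So $G'$ is connected, and we can extend the forest $G[I]\cup F$ to a spanning tree $T$ of $G'$. All edges of $G'-E(T)$ join $I$ to $W$, and we finish by applying Lemma~\ref{lemma-bip} to this graph.
\end{proof}

\section{Locally irregular decompositions of forests}\label{sec-forests}

We call a tree \textit{even} or \textit{odd} according to the parity of its size. Thus an even tree has an odd number of vertices, and a single vertex is an even tree. A forest is \textit{even} if all its components are even.

Two colours suffice for a forest in which all vertices of one partition class have even degree~\cite[Lemma~3.2]{BMT17}. We extend this to all even forests by adding a parity count to the analysis of trees by Baudon, Bensmail, and Sopena~\cite{BBS15}. The colouring of branches used below and the four exceptions in the next lemma come from their work. We give full proofs.

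\begin{lemma}\label{lemma-labels}
Suppose that each of $m\geq 1$ edges carries a positive integer label. Unless the multiset of labels is
$$\{1\},\qquad \{1,2\},\qquad \{2,2,3\},\qquad\text{or}\qquad \{2,3,3,4\},$$
the edges can be split into two classes, one possibly empty, so that no edge has a label equal to the size of its class.
\end{lemma}

\begin{proof}
Suppose that there is no such split, and let $\mu(k)$ be the number of labels equal to $k$. For $0\leq j<m/2$, classes of sizes $j$ and $m-j$ can be formed if $\mu(m-j)\leq j$ and $\mu(j)\leq m-j$. So for each such $j$ we have
$$\mu(m-j)\geq j+1\qquad\text{or}\qquad \mu(j)\geq m-j+1\geq j+2\,.$$
If $m$ is even, then also $\mu(m/2)\geq 1$. Summing gives $m\geq 1+2+\cdots+\lceil m/2\rceil+\varepsilon$, where $\varepsilon=1$ for even $m$ and $\varepsilon=0$ for odd $m$. This is false for $m\geq 5$ and holds with equality for $m\leq 4$. Hence $m\leq 4$, we have $\mu(m-j)=j+1$ for all $0\leq j<m/2$, and $\mu(m/2)=1$ if $m$ is even. These are the four listed multisets.
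\end{proof}

\begin{theorem}\label{thm-forest}
Every even forest $F$ satisfies $\ci(F)\leq 2$.
\end{theorem}

\begin{proof}
Let $T$ be a tree with no locally irregular $2$-edge-colouring. We show that $T$ is odd.

For adjacent vertices $u$ and $v$, let the \textit{branch} $B(u,v)$ consist of the edge $uv$ and the component of $T-uv$ containing $v$. A $2$-edge-colouring of $B(u,v)$ is \textit{admissible} if the ends of every edge other than $uv$ have different degrees in the colour of that edge. Its \textit{value} is the degree of $v$ in the colour of $uv$. Interchanging the two colours preserves admissibility and the value.

Every branch $B(u,v)$ has an admissible colouring, by induction on its size. Indeed, label each edge $vw$ with $w\neq u$ by the value of an admissible colouring of $B(v,w)$, and label $uv$ by $5$. Split the edges at $v$ into two colour classes by Lemma~\ref{lemma-labels}, and interchange the colours in the branches $B(v,w)$ where necessary to agree with this split.

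If admissible colourings of $B(u,v)$ and $B(v,u)$ had different values, we could make them agree on $uv$ and obtain a locally irregular colouring of $T$. So all these colourings have the same value, which we denote by $\ell(uv)$. At any vertex $v$, the labels $\ell(vw)$ form one of the four multisets in Lemma~\ref{lemma-labels}, since otherwise the branches $B(v,w)$ could be combined into a locally irregular colouring of $T$. Each of the four multisets has an odd number of entries different from $2$. Therefore the edges $e$ with $\ell(e)\neq 2$ form a spanning subgraph of $T$ with all degrees odd, and $T$ has an even number of vertices.
\end{proof}

\section{Decomposing unions of two forests}\label{sec-two}

A \textit{forest pair} of a graph $G$ is a decomposition $(F_1,F_2)$ of $G$ into two spanning forests. It is \textit{even} if both forests are even. A nonempty set $X\subseteq V(G)$ is \textit{full} if both $F_1[X]$ and $F_2[X]$ are connected. This is equivalent to $|E(G[X])|=2|X|-2$, so it does not depend on the forest pair. The union of two intersecting full sets is full, and hence the maximal full sets partition $V(G)$.

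For an odd tree $C$, let $J(C)$ be the set of edges whose deletion splits $C$ into two even trees. Since $C$ has an even number of vertices, each vertex of $C$ is incident with an odd number of edges of $J(C)$. Summing these degrees shows that
\begin{equation}\label{eq-cut}
\text{the number of edges of $J(C)$ leaving a set $X\subseteq V(C)$ is congruent to $|X|$ modulo $2$.}
\end{equation}
In particular, if $C'$ is any tree on $V(C)$ containing $J(C)$, then each edge of $J(C)$ also splits $C'$ into two even trees.

The following lemma deals with two odd components that share a vertex. Its proof uses exchanges as in matroid partitioning~\cite{Edm65}, organised by nested sets in the manner of Kaiser~\cite{Kai12}.

\begin{lemma}\label{lemma-flip}
Let $(F_1,F_2)$ be a forest pair of $G$, and suppose that a vertex $v$ lies in odd components $C_1$ of $F_1$ and $C_2$ of $F_2$. Then at least one of the following holds.
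\begin{itemize}
\item[(a)] There is a forest pair $(F_1',F_2')$ of $G$ whose components have the same vertex sets as before, with two exceptions: for some $i\in\{1,2\}$, the set $V(C_i)$ is split between two even components of $F_i'$, and $V(C_{3-i})$ is merged in $F_{3-i}'$ with the vertex set of one other component of $F_{3-i}$.
\item[(b)] There are edges $vx\in J(C_1)$ and $vy\in J(C_2)$ such that $v,x,y$ lie in a common full set.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $J=J(C_1)\cup J(C_2)$, and call a vertex set \textit{closed} if no edge of $J$ leaves it. Let $X_0=V(C_1)\cap V(C_2)$. If an edge of $J(C_i)$ leaves $X_0$, then it leaves $V(C_{3-i})$, and moving it to $F_{3-i}$ gives (a). So assume that $X_0$ is closed.

As long as $X_j$ is not full, choose $i(j)\in\{1,2\}$ such that $F_{i(j)}[X_j]$ is disconnected, and let $X_{j+1}$ be the vertex set of its component containing $v$. This decreasing sequence ends with a full set containing $v$. If that set is closed, then (b) holds. Otherwise, choose $m$ such that $X_0,\ldots,X_m$ are closed but $X_{m+1}$ is not. Some edge $e\in J$ joins $X_{m+1}$ to $X_m\setminus X_{m+1}$. By symmetry we may assume that $i(m)=1$. Then $e$ is not in $F_1$, so $e\in J(C_2)$.

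Let $e'$ be a new edge parallel to $e$, and put $X_{-1}=V(G)$. We modify the forests in rounds, starting with $h=e'$ and $j=m$. At the beginning of each round the following holds: $h$ is the only edge in neither forest, it joins $X_{j+1}$ to $X_j\setminus X_{j+1}$, and for $-1\leq k\leq j$ the components of $F_1[X_k]$ and $F_2[X_k]$ have their original vertex sets.

If $j=-1$, we stop. Otherwise we add $h$ to $F_{i(j)}$. This creates a cycle $Z$, because both ends of $h$ lie in $X_0$. By the definition of $X_{j+1}$, the cycle is not contained in $X_j$. Let $l<j$ be the largest index with $V(Z)\subseteq X_l$. The ends of $h$ lie in $X_{l+1}$, so $Z$ has an edge $h^*$ joining $X_{l+1}$ to $X_l\setminus X_{l+1}$. Remove $h^*$ from $F_{i(j)}$. As $V(Z)\subseteq X_l$, this exchange preserves the vertex sets of the components inside $X_k$ for all $k\leq l$. We begin the next round with $h^*$ and $l$ in place of $h$ and $j$.

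Every removed edge leaves one of the closed sets $X_0,\ldots,X_m$, so it is neither $e'$ nor an edge of $J$. At the end, therefore, $F_1$ has a component on $V(C_1)$ containing $J(C_1)$ and $e'$, and $F_2$ has a component on $V(C_2)$ containing $J(C_2)$. The remaining edge $h$ joins $X_0$ to a vertex $z\notin X_0$. Delete $e$ from $F_2$ and regard $e'$ as $e$ from now on. This splits $V(C_2)$ into the vertex sets $P$ and $Q$ of two even trees. If $z\notin V(C_1)$, then adding $h$ to $F_1$ gives (a) with $i=2$.

Otherwise $z\notin V(C_2)$. Since $X_0$ is closed and contains both ends of $e$, exactly one edge of $J(C_2)$ leaves $P\cap X_0$, namely $e$. By~\eqref{eq-cut}, $|P\cap X_0|$ is odd. Applying~\eqref{eq-cut} to $C_1$, we find an edge $f\in J(C_1)$ leaving $P\cap X_0$. It does not leave $X_0$, so it joins $P$ to $Q$. Moving $f$ from $F_1$ to $F_2$ and adding $h$ to $F_2$ gives (a) with $i=1$.
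\end{proof}

Note that merging an odd component with another component $B$ produces a tree of the same parity as $B$. So outcome (a) removes the two odd components $C_1$ and $C_2$, while every other odd component keeps or enlarges its vertex set.

\begin{lemma}\label{lemma-sparse}
Let $G$ be a connected graph of even size which is a union of two forests. If every full set consists of a single vertex, then $G$ has an even forest pair.
\end{lemma}

\begin{proof}
Outcome (b) of Lemma~\ref{lemma-flip} cannot occur in $G$ or in any of its subgraphs. Fix a vertex $r$. Define the \textit{weight} $\omega(C)$ of an odd tree $C$ in $G$ as $1$ plus the distance in $G$ from $r$ to $V(C)$. The weight of a forest pair is the sum of the weights of its odd components. By the remark above, outcome (a) lowers this weight by at least $\omega(C_1)+\omega(C_2)$.

Let $(F_1,F_2)$ be a forest pair of minimum weight $\Omega$, and suppose that it is not even. By Lemma~\ref{lemma-flip}, no vertex lies in two odd components. Since $G$ has even size, there are at least two odd components, so one of them, $C$, avoids $r$. Say $C$ belongs to $F_2$. Let $v$ be a vertex of $C$ closest to $r$, and let $w$ be a neighbour of $v$ that is closer to $r$. Every odd tree containing $w$ has weight less than $\omega(C)$. As $w\notin V(C)$, the edge $vw$ lies in a component $D$ of $F_1$, and $D$ is even because it contains $v$. Let $D_v$ and $D_w$ be the components of $D-vw$ containing $v$ and $w$, respectively. Exactly one of them is odd.

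If $D_w$ is odd, move $vw$ to $F_2$, where it merges $C$ with another component. The new weight is at most $\Omega-\omega(C)+\omega(D_w)<\Omega$, a contradiction.

If $D_v$ is odd, apply Lemma~\ref{lemma-flip} to $D_v$ and $C$ in the graph $G-vw$. We obtain a forest pair of $G-vw$ of weight at most $\Omega-\omega(C)$. In one of its forests, the component containing $v$ lies within $V(D_v)$ or within $V(C)$, and thus avoids $w$. Add $vw$ to that forest. The only new component contains $w$, so we get a forest pair of $G$ of weight less than $\Omega$, again a contradiction.
\end{proof}

Lemma~\ref{lemma-sparse} fails without the hypothesis on full sets, since both forests in a forest pair of $K_4$ have three edges. We now show that each maximal full set costs at most one path of length $2$.

\begin{theorem}\label{thm-two}
Let $G$ be a union of two forests, and suppose that every component of $G$ has even size. Let $Y_1,\ldots,Y_k$ be its maximal full sets, and choose any vertices $y_j\in Y_j$. Then $G$ decomposes into two even forests and graphs $P_1,\ldots,P_k$, where each $P_j$ is either empty or a path of length $2$ in $G[Y_j]$ with middle vertex $y_j$. In particular, $\ci(G)\leq 5$.
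\end{theorem}

\begin{proof}
Take a forest pair of $G$ and contract each $Y_j$ to a vertex. Both forests remain forests. By maximality, the resulting multigraph has no full set with more than one vertex, and in particular it has no parallel edges. Each $G[Y_j]$ has even size, so all components still have even size. Lemma~\ref{lemma-sparse}, applied to each component, gives an even forest pair of the contracted graph. Expand it to a forest pair of $G$ by putting one of the two original spanning trees of each $G[Y_j]$ in each forest.

For every $j$ with $|Y_j|$ even, attach two new leaves to $y_j$, and put one of the two new edges in each forest. In either forest, a component meeting $V(G)$ contains an odd number of the sets $Y_j$. Each of these sets, together with its new leaf in that component if there is one, contributes an odd number of vertices. So the enlarged graph has an even forest pair.

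We remove the new leaves for one index $j$ at a time, maintaining an even forest pair of the current graph. If the two new edges at $y_j$ currently lie in the same forest, then their removal leaves the pair even. Otherwise it creates exactly two odd components, one in each forest and both containing $y_j$. Apply Lemma~\ref{lemma-flip} with $v=y_j$. In case (a) we obtain an even forest pair. In case (b) we obtain one by deleting the edges $y_jx$ and $y_jy$, and we let these edges form $P_j$. The full set provided by (b) contains no vertex of degree $1$, and hence no new leaf. It is therefore a full set of $G$ containing $y_j$, so $P_j$ lies in $G[Y_j]$. All graphs $P_j$ not defined in this way are taken to be empty.

The paths $P_j$ are vertex-disjoint, so their union is locally irregular. The last assertion now follows from Theorem~\ref{thm-forest}.
\end{proof}

\section{Locally irregular decompositions of general graphs}\label{sec-main}

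Theorem~\ref{thm-reduction} gives no control over the parity of the number of edges in the two forests. We shall correct it with a star that is set aside in advance. Graphs without a suitable star are sparse and will be treated directly. We use the following known results.

\begin{lemma}[{\cite[Lemma~2.1 and Theorem~2.3]{BMT17}}]\label{lemma-odd}
Let $G$ be a connected graph of odd size.
\begin{itemize}
\item[(i)] Every vertex of $G$ is incident with an edge $e$ such that all components of $G-e$ have even size.
\item[(ii)] If $G$ is decomposable, then it has a locally irregular subgraph $H$ such that all components of $G-E(H)$ have even size.
\end{itemize}
\end{lemma}

\begin{theorem}[\cite{LPS18}]\label{thm-subcubic}
Every decomposable graph $G$ of maximum degree at most $3$ satisfies $\ci(G)\leq 4$.
\end{theorem}

We can now prove the bound announced in the introduction.

\begin{theorem}\label{thm-main}
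Every decomposable graph $G$ satisfies $\ci(G)\leq 9$.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected. Throughout the proof, deleting edges does not delete any vertices.

Suppose first that $G$ contains a star $S$ with four edges such that $G-E(S)$ is connected. Let $r$ be its centre. By Theorem~\ref{thm-reduction}, the graph $G-E(S)$ decomposes into four locally irregular subgraphs and a connected spanning subgraph $L$ which is a union of two forests. If $L$ has odd size, use Lemma~\ref{lemma-odd}(i) to move one edge at $r$ from $L$ to $S$. Now all components of $L$ have even size.

Apply Theorem~\ref{thm-two} to $L$, choosing the vertices $y_j$ as follows. If $r\in Y_j$, take $y_j=r$. Otherwise let $y_j$ be a leaf of $S$ if $Y_j$ contains one, and an arbitrary vertex of $Y_j$ if not. We claim that
$$S^*=S\cup P_1\cup\cdots\cup P_k$$
is locally irregular. In $S^*$ the vertex $r$ has degree at least $4$ and all other vertices have degree at most $3$, which settles the edges at $r$. Any other edge lies in a path $P_j$ with $r\notin Y_j$. If $y_j$ is a leaf of $S$, then it has degree $3$ in $S^*$, while the ends of $P_j$ have degree at most $2$. If not, then $Y_j$ is disjoint from $V(S)$ and $P_j$ is a component of $S^*$. This proves the claim. The rest of $L$ consists of two even forests, so Theorem~\ref{thm-forest} gives
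$$\ci(G)\leq 4+1+2+2=9\,.$$

Suppose now that there is no such star. If $G$ has odd size, let $H$ be the subgraph given by Lemma~\ref{lemma-odd}(ii). Otherwise let $H$ be empty. It suffices to show that $\ci(G')\leq 8$ for every component $G'$ of $G-E(H)$.

Repeatedly delete the edges of a path of length $2$ from $G'$, as long as this can be done without disconnecting it. Let $P$ be the union of the deleted paths and $R$ the remaining graph. Clearly $P$ is decomposable. The ends of each edge of $P$ are connected in $R$, so $G-E(P)$ is connected. By our assumption, $P$ has maximum degree at most $3$, and hence $\ci(P)\leq 4$ by Theorem~\ref{thm-subcubic}.

The graph $R$ is connected and has even size. The edges outside a spanning tree of $R$ form a matching, since otherwise another path could be deleted. So $R$ has a forest pair consisting of a tree and a matching. As $R$ is simple, no set of two or more vertices induces a connected subgraph in both. By Lemma~\ref{lemma-sparse} and Theorem~\ref{thm-forest} we have $\ci(R)\leq 4$. Thus $\ci(G')\leq 8$, as required.
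\end{proof}

The largest irregular chromatic index of a decomposable graph therefore lies between $4$ and $9$. By Theorem~\ref{thm-reduction}, four colours already cover all but at most $2n-2$ edges of any graph on $n$ vertices. The other five are spent on a union of two forests and one star. This points to the following special case of Conjecture~\ref{conj}, in which the bow-tie would be extremal.

\begin{question}
Does $\ci(G)\leq 4$ hold for every decomposable graph $G$ which is a union of two forests?
\end{question}

\end{document}
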